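\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\title[Absolute Continuity of Superprocesses]{An Integral Test for the\\
	Absolute Continuity of Superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\sg}{\mathrm{sing}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\phi}{\varphi}
\begin{document}

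\begin{abstract}
	Super-Brownian motion has a density in dimension one and is
	singular in higher dimensions. We find the necessary and sufficient
	condition behind this dichotomy, for an arbitrary conservative Markov
	motion and an arbitrary spatially constant branching mechanism of
	finite mean and unbounded variation. Let $p_s(x\,,y)$ be the
	transition density with respect to an excessive measure $m$, and
	$\psi$ the nonlinear part of the mechanism. We prove that, at a fixed
	time, the superprocess is absolutely continuous on the set of $x$ for
	which $\int_0^1\!\int\psi(p_s(x\,,y))\,m(dy)\,ds$ is finite, and
	singular off that set. Neither scaling nor heat-kernel bounds are
	assumed.

	As a consequence, the Dawson--Watanabe superprocess over a symmetric
	Markov process has a density if and only if that process has local
	times. For stable branching over a general L\'evy process we express
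	the test through the characteristic exponent, and we compute the
	carrying dimension of the superprocess.
\end{abstract}
\maketitle
\tableofcontents

\section{\bf Introduction}

Consider \emph{super-Brownian motion} $\{X_t\}_{t\ge0}$ on $\R^d$, the
measure-valued branching process of Watanabe (1968) and Dawson (1975).
Its Laplace functional is
$\EE\exp\{-X_t(\phi)\}=\exp\{-X_0(v(t\,,\cdot))\}$, where
\begin{equation}\label{pde}\left|\begin{split}
	&\partial_t v(t\,,x)=\tfrac12(\Delta v)(t\,,x)-v(t\,,x)^2,\\
	&v(0\,,x)=\phi(x).
\end{split}\right.\end{equation}
When $d=1$ the measure $X_t$ has a density $u(t\,,\cdot)$; see
Roelly-Coppoletta (1986). Konno and Shiga (1988) and Reimers (1989)
proved that this density solves
\begin{equation}\label{spde}
	\partial_t u(t\,,x)=\tfrac12(\Delta u)(t\,,x)
	+\sqrt{2u(t\,,x)}\;\dot w(t\,,x)
\end{equation}
for a space-time white noise $\dot w$. When $d\ge2$ there is no such
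equation, because $X_t$ is singular; this is a theorem of Dawson and
Hochberg (1979). Perkins (2002, \S III.4) gives an account of both facts.

One can replace Brownian motion by any Markov process, and $v^2$ by any
branching mechanism. The problem that we solve is this: \emph{Which of
the resulting superprocesses have a density?}

Exact answers are known when scaling is available. For isotropic
$\alpha$-stable motion and the mechanism $v^{1+\beta}$, there is a
density if and only if $d<\alpha/\beta$; see Fleischmann (1988) and
Dawson (1993). Absolute continuity is usually proved by solving the
analogue of \eqref{pde} with a point mass as initial value. Brezis and
Friedman (1983) found the critical power for that problem in the case of
the Laplacian, and Chen, V\'eron, and Wang (2016) study the fractional
Laplacian. Dawson and Fleischmann (1995) and Ren (2001) give sufficient
conditions for a density when the motion is Brownian and the branching
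rate varies in space. The closest work to ours is that of Klenke (2000).
He considers Feller motions on $\R^d$, and proves one sufficient
condition for absolute continuity and, as a partial converse, another
one for singularity. As far as we know, no necessary and sufficient
condition on the transition function has been found for general motions.

In this article we give such a condition for spatially constant
branching. In fact we identify the entire Lebesgue decomposition of
$X_t$: There is an explicit nonrandom set, which depends neither on $t$
nor on $X_0$, on which $X_t$ is absolutely continuous and off which it is
singular [Theorem \ref{th:main}]. For symmetric motions and quadratic
branching, the same set gives the Lebesgue decomposition of the
occupation measure of a single particle [Theorem \ref{th:LT}]. We do not
consider catalytic branching, nor the infinite-mean branching of Mamin
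and Mytnik (2020).

The main difficulty is necessity, since an infinite moment does not by
itself force a random measure to be singular. Palm methods, such as the
backward trees of Kallenberg (1977), lead to a random integral along an
ancestral line, and that integral might be finite while its mean is not.
To rule this out we kill the motion at a rate that ranges over the unit
ball of an Orlicz space. If $X_t$ has an absolutely continuous part, then
a fixed fraction of the mass survives every such killing. The
Feynman--Kac identity turns this into a bound on expectations, and
duality turns that bound into our test. The passage from survival
probabilities to expectations is in the spirit of Khas'minskii (1959).
Hutchcroft and Peres (2015) combine a discrete form of it with
stationarity in order to study collisions of random walks.

The results are stated in \S\ref{sec2}, together with examples and the
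facts about superprocesses that we need. The main theorem is proved in
\S\ref{sec3}. Section \ref{sec4} treats symmetric motions, and
\S\ref{sec5} treats L\'evy motions.

Let us close the introduction with some conventions. We write
$\mu(\phi):=\int\phi\,d\mu$, and $\1_B\mu$ denotes the restriction of
$\mu$ to $B$. The Lebesgue decomposition of $\mu$ with respect to the
reference measure $m$ is $\mu=\mu^\ac+\mu^\sg$. The occupation measures
of a Markov process $\xi$ are
\begin{equation}
	O_t(\phi):=\int_0^t\phi(\xi_s)\,ds\qquad\text{for $t\ge0$}.
\end{equation}
We say that $\xi$ \emph{has local times} if, for $m$-almost every
starting point, $O_t\ll m$ for all $t$ almost surely.

\section{\bf General motions and branching mechanisms}\label{sec2}

Let $\xi:=\{\xi_t\}_{t\ge0}$ be a conservative Borel right process on a
Lusin space $S$, with transition function $\{P_t\}_{t\ge0}$. Let $m$ be a
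nonzero $\sigma$-finite measure on $S$ such that, for some $\gamma\ge0$,
\begin{equation}\label{exc}
	mP_t\le e^{\gamma t}m\qquad\text{for all $t\ge0$}.
\end{equation}
The branching mechanism is $u\mapsto bu+\psi(u)$, where $b\in\R$ and
\begin{equation}
	\psi(u):=cu^2+\int_0^\infty\left(e^{-ur}-1+ur\right)\pi(dr),
\end{equation}
with $c\ge0$ and $\int_0^\infty(r\wedge r^2)\,\pi(dr)<\infty$. Put
$h(u):=\psi(u)/u$ and $h(0):=0$. We assume throughout that the branching
has unbounded variation; that is, $c>0$ or $\int_0^1r\,\pi(dr)=\infty$.
Equivalently,
\begin{equation}\label{unb}
	\lim_{u\to\infty}h(u)=\infty.
\end{equation}
Let $X$ denote the corresponding superprocess. For a finite measure $\nu$
we write $\PP_\nu$ for the law of $X$ started at $\nu$, and
$\P_\nu:=\int\P_x\,\nu(dx)$, where $\P_x$ is the law of $\xi$ started at
$x$.

For every finite measure $\mu$ on $S$ define
\begin{equation}
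	\Phi(\mu):=\int_S\psi\left(\frac{d\mu}{dm}\right)dm
	\quad\text{if $\mu\ll m$},\qquad
	\Phi(\mu):=\infty\quad\text{otherwise}.
\end{equation}
Our test concerns the function and the set
\begin{equation}\label{test}
	I(x):=\int_0^1\Phi\left(P_s(x\,,\cdot)\right)ds
	\qquad\text{and}\qquad D:=\{x\in S:\ I(x)<\infty\}.
\end{equation}
Thus $I(x)=\int_0^1\!\int_S\psi(p_s(x\,,y))\,m(dy)\,ds$ when there is a
transition density. The following is our main result.

\begin{theorem}\label{th:main}
	Let $t>0$, and let $\nu$ be a finite measure such that
	$\nu P_r\ll m$ for some $r\in[0\,,t)$. Then,
	\begin{equation}
		X_t^\ac=\1_DX_t\quad\text{and}\quad
		X_t^\sg=\1_{S\setminus D}X_t\qquad\text{$\PP_\nu$-a.s.}
	\end{equation}
	In particular, $X_t$ is a.s.\ absolutely continuous if and only if
	$\nu P_t(S\setminus D)=0$, and a.s.\ singular if and only if
	$\nu P_t(D)=0$.
\end{theorem}

\begin{remark}
	The theorem applies, with every $\nu$, to every motion that has
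	transition densities with respect to some $\sigma$-finite measure
	$m_0$. Indeed, choose a probability measure $m_1$ equivalent to
	$m_0$, and put $m:=\int_0^\infty e^{-s}m_1P_s\,ds$. Then \eqref{exc}
	holds with $\gamma=1$, and $m\ll m_0$. Also
	$P_t(x\,,\cdot)\ll m_1P_s$ for all $s<t$, whence
	$P_t(x\,,\cdot)\ll m$. It follows that $X_t$ is a.s.\ carried by
	$\{dm/dm_0>0\}$, where $m$ and $m_0$ are equivalent.\qed
\end{remark}

\begin{remark}
	Condition \eqref{unb} cannot be dropped. If $h$ is bounded, the
	particles do not move, $m$ has no atoms, and $\nu\ll m$, then $D$ is
	empty but $X_t^\ac=e^{-(b+h(\infty))t}\nu$.\qed
\end{remark}

The next theorem gives the test a probabilistic meaning. It covers the
Dawson--Watanabe superprocess over any conservative symmetric diffusion
or jump process, on a manifold or a fractal, for instance.

\begin{theorem}\label{th:LT}
	Suppose $\xi$ is $m$-symmetric and $c>0$. Then $O_t^\ac=\1_DO_t$ for
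	all $t$, $\P_m$-a.e. Moreover, the following are equivalent:
	\begin{enumerate}
		\item $X_t\ll m$, $\PP_\nu$-a.s., for some $t>0$ and some finite
			$\nu$ equivalent to $m$.
		\item $X_t\ll m$, $\PP_\nu$-a.s., for all $t>0$ and all finite
			$\nu\ll m$.
		\item The process $\xi$ has local times.
	\end{enumerate}
\end{theorem}

In the remaining statements $\xi$ is an arbitrary L\'evy process on
$\R^d$, $m$ is Lebesgue measure, and
$\E_0\exp(iz\cdot\xi_s)=\exp(-s\Psi(z))$. In that case $I$ is constant.

\begin{theorem}\label{th:Levy}
	Let $t>0$, and let $\nu$ be any finite measure. Then $X_t$ is
	$\PP_\nu$-a.s.\ absolutely continuous if $I(0)<\infty$, and
	$\PP_\nu$-a.s.\ singular otherwise. If $\psi(u)\asymp u^{1+\beta}$ as
	$u\to\infty$, where $0<\beta\le1$, then $I(0)<\infty$ if and only if
	\begin{equation}\label{fourier}
		\int_0^1\left(\int_{\R^d}e^{-s\Re\Psi(z)}\,dz\right)^\beta ds
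		<\infty.
	\end{equation}
\end{theorem}

When $\beta=1$, \eqref{fourier} is the condition
$\int_{\R^d}(1+\Re\Psi(z))^{-1}dz<\infty$. By Hawkes (1986, Theorem 1),
this holds if and only if the difference of two independent copies of
$\xi$ has local times. By Foondun, Khoshnevisan, and Nualart (2011,
Theorem 2.1), it is also equivalent to statement (3) below. This yields
the following.

\begin{corollary}
	If $c>0$, $t>0$, and $\nu\ne0$, then the following are equivalent:
	\begin{enumerate}
		\item $X_t$ has a density $\PP_\nu$-a.s.
		\item The symmetrization of $\xi$ has local times.
		\item The linear equation $\partial_tu=\mathscr{L}u+\dot w$,
			where $\mathscr{L}$ generates $\xi$, has a random-field
			solution.
	\end{enumerate}
\end{corollary}

\begin{example}
	If $\psi(u)=u^{1+\beta}$ and the coordinates of $\xi$ are independent
	stable processes of indices $\alpha_1,\ldots,\alpha_d$, then there is
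	a density iff $\beta\sum_j\alpha_j^{-1}<1$. In particular, the
	Dawson--Watanabe superprocess over an asymmetric Cauchy process on
	$\R$ is singular. That motion has local times, so symmetry is needed
	in Theorem \ref{th:LT}.\qed
\end{example}

\begin{example}
	For Brownian motion, the set $\{(s\,,y):p_s(0\,,y)>u\}$ has measure
	$\text{const}\cdot u^{-1-(2/d)}$. Therefore, for every $\psi$, there
	is a density iff $\int_1^\infty\psi(u)u^{-2-(2/d)}\,du<\infty$.\qed
\end{example}

\begin{example}
	Let $\xi$ be the gamma process. Its densities
	$y^{s-1}e^{-y}/\Gamma(s)$ are unbounded for $s<1$, and it has no
	scaling. Let $c=0$ and $\pi(dr)=r^{-2}|\log r|^{a-1}\1_{(0,1/2)}(r)\,dr$
	with $a>0$, so that $h(u)\asymp(\log u)^a$ as $u\to\infty$. The
	substitution $y=e^{-v/s}$ shows that
	$\Phi(P_s(0\,,\cdot))\asymp s^{-a}$ as $s\downarrow0$. Hence there is
	a density iff $a<1$.\qed
\end{example}

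Our last result measures how singular $X_t$ is. Define
\begin{equation}
	H_r(s):=r^d\int_{|z|\le1/r}e^{-s\Re\Psi(z)}\,dz,\qquad
	N(r):=\left(\int_0^1H_r(s)^\beta\,ds\right)^{1/\beta},
\end{equation}
and $\kappa:=\liminf_{r\downarrow0}\log N(r)/\log r\in[0\,,d]$. We write
$B(y\,,r)$ for a closed ball.

\begin{theorem}\label{th:dim}
	Suppose $b=0$ and $\psi(u)=u^{1+\beta}$, where $0<\beta\le1$. Then
	for all $t>0$ and all finite $\nu$, the following holds
	$\PP_\nu$-a.s.:
	\begin{equation}\label{locdim}
		\liminf_{r\downarrow0}\frac{\log X_t(B(y\,,r))}{\log r}=\kappa
		\qquad\text{for $X_t$-almost all $y$}.
	\end{equation}
\end{theorem}

Thus, on $\{X_t\ne0\}$, $\kappa$ is the least Hausdorff dimension of a
Borel set that carries $X_t$; see Falconer (1997, Chapter 10). For
isotropic stable motions we recover the classical value
$\kappa=d\wedge(\alpha/\beta)$.

The rest of this section collects the tools of the proofs.

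\subsection{The log-Laplace equation}
The following can be found in Li (2011, Chapter 2). For bounded Borel
$\phi\ge0$,
\begin{equation}\label{laplace}
	\EE_\nu e^{-X_t(\phi)}=e^{-\nu(V_t\phi)}\qquad\text{and}\qquad
	\EE_\nu X_t(\phi)=e^{-bt}\nu P_t(\phi),
\end{equation}
where $V_t\phi\ge0$ is the unique solution, bounded on bounded time
intervals, of
\begin{equation}\label{loglap}
	V_t\phi+\int_0^te^{-br}P_r\,\psi(V_{t-r}\phi)\,dr=e^{-bt}P_t\phi.
\end{equation}
We can read \eqref{loglap} as a linear equation with the bounded
potential $h(V_{t-r}\phi)$. The Feynman--Kac formula then gives
\begin{equation}\label{FK}
	V_t\phi(x)=e^{-bt}\,\E_x\left[\phi(\xi_t)\exp\left(
	-\int_0^th\left(V_{t-r}\phi(\xi_r)\right)dr\right)\right].
\end{equation}
Finally, there are kernels $\lambda_t$ and $L_t$ such that
\begin{equation}\label{canon}
	V_t\phi(x)=\lambda_t(x\,,\phi)
	+\int\left(1-e^{-\mu(\phi)}\right)L_t(x\,,d\mu).
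\end{equation}

Under \eqref{unb} we have $\lambda_t=0$ for $t>0$. Indeed, if $\phi$ is
the constant $\theta$, then $V_r\theta$ is constant in space and
$e^{br}V_r\theta$ is nonincreasing in $r$. If $\lambda_t(x\,,1)>0$, it
would follow that $\inf_{r\le t}V_r\theta\to\infty$ as $\theta\to\infty$.
Then \eqref{FK} would give $V_t\theta/\theta\to0$, which contradicts
\eqref{canon}. Consequently, under $\PP_\nu$, $X_t$ is distributed as the
sum of the points of a Poisson process with intensity
$\int L_t(x\,,\cdot)\,\nu(dx)$. This is the \emph{cluster
representation}.

The function $\psi$ is convex, and $h$ is continuous, nondecreasing, and
concave. Therefore, for all $u,v\ge0$ and $\lambda\ge1$,
\begin{equation}\label{young}
	\psi(\lambda u)\le\lambda^2\psi(u)\qquad\text{and}\qquad
	v\,h(u)\le\psi(u)+\psi(v).
\end{equation}
[For the second bound, consider the cases $v\le u$ and $v>u$.]

\subsection{Differentiation along partitions}
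Fix countable Borel partitions $\sA_0,\sA_1,\ldots$ of $S$, each finer
than the last, whose cells have finite $m$-measure and generate the Borel
$\sigma$-field. Let $A_n(y)$ be the cell of $\sA_n$ that contains $y$.
Define $\phi_A:=\1_A/m(A)$ if $m(A)>0$. If $m(A)=0$, then we call $A$ a
\emph{null cell} and set $\phi_A:=0$.

Let $\mu$ be a finite measure. The martingale convergence theorem,
applied under $\mu+m$ on each cell of $\sA_0$, shows that
\begin{equation}\label{diff}
	\lim_{n\to\infty}\mu\left(\phi_{A_n(y)}\right)=\frac{d\mu^\ac}{dm}(y)
	\qquad\text{for $m$-almost all $y$},
\end{equation}
and that $\mu(A_n(y))/m(A_n(y))\to\infty$ for $\mu^\sg$-almost all $y$.
In particular, $\mu^\ac$ and $\Phi(\mu)$ are measurable functions of
$\mu$, and $D$ is a Borel set. Define
\begin{equation}
	\Phi_n(\mu):=\sum_{A\in\sA_n}m(A)\,\psi(\mu(\phi_A))
	=\int_Sh\left(\mu(\phi_{A_n(y)})\right)\mu(dy).
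\end{equation}
Jensen's inequality gives $\Phi_n\le\Phi$. Fatou's lemma and \eqref{unb}
give
\begin{equation}\label{fatou}
	\Phi(\mu)\le\liminf_{n\to\infty}\Phi_n(\mu)
	\qquad\text{if $\mu$ charges no null cell}.
\end{equation}

\section{\bf Existence of densities: Proof of Theorem \ref{th:main}}
\label{sec3}

We work first with one convenient initial measure. Fix a Borel function
$\eta:S\to(0\,,1]$ with $m(\eta)\le1$, and define
\begin{equation}
	\nu_0:=\eta\,m\qquad\text{and}\qquad K:=e^{2\gamma+|b|}.
\end{equation}
By \eqref{exc}, $\nu_0P_t\le e^{\gamma t}m\le Km$ for all $t\le2$. The
theorem will follow from the next two propositions.

\begin{proposition}\label{pr:sing}
	For almost every $s\in(0\,,1)$ we have $X_s^\ac(S\setminus D)=0$,
	$\PP_{\nu_0}$-a.s.
\end{proposition}

\begin{proposition}\label{pr:ac}
	For every $t\in(0\,,1)$ we have $X_t^\sg(D)=0$, $\PP_{\nu_0}$-a.s.
\end{proposition}

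Both proofs use the same two devices. The first is an elementary form of
Orlicz duality. We write $\iint$ for the integral over $(0\,,1)\times S$
with respect to $ds\times m$. A bounded Borel function
$a:(0\,,1)\times S\to\R_+$ is called \emph{admissible} if
$\iint\psi(a)\le1$. We write $a_s:=a(s\,,\cdot)$, and set $a_s:=0$ for
$s\notin(0\,,1)$.

\begin{lemma}\label{lem:dual}
	Let $q:(0\,,1)\times S\to\R_+$ be Borel. If $\iint h(a)q\le\zeta$ for
	every admissible $a$, then $\iint\psi(q)\le\zeta\vee\zeta^2$.
\end{lemma}

\begin{proof}
	By monotone convergence we may assume that $q$ is bounded and
	vanishes off a set of finite measure. If $\iint\psi(q)\le1$, then we
	take $a:=q$ and find that $\iint\psi(q)\le\zeta$. Otherwise there is
	$\theta\in(0\,,1)$ with $\iint\psi(\theta q)=1$. We take
	$a:=\theta q$ and find that $\theta^{-1}=\iint h(a)q\le\zeta$. By
	\eqref{young}, $\iint\psi(q)\le\theta^{-2}\le\zeta^2$.
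\end{proof}

The second device is a pair of pathwise identities. Given an admissible
$a$ and $\epsilon>0$, put $f_s:=\epsilon h(a_s)$ and
$F_{s,t}:=\int_s^tf_r(\xi_r)\,dr$. Then,
\begin{equation}\label{path}
	\int_0^tf_s(\xi_s)e^{-F_{0,s}}\,ds
	=\int_0^tf_s(\xi_s)e^{-F_{s,t}}\,ds=1-e^{-F_{0,t}}\le1.
\end{equation}

\subsection{The divergent case}
Define, for $s\in(0\,,1)$ and $y\in S$,
\begin{equation}
	\rho_s(y):=\liminf_{n\to\infty}\nu_0\left(V_s\phi_{A_n(y)}\right).
\end{equation}
This function is jointly Borel. By \eqref{diff},
$Z_s(y):=\liminf_nX_s(\phi_{A_n(y)})$ is a density for $X_s^\ac$. Fatou's
lemma and \eqref{laplace} imply that
$\EE_{\nu_0}[1-e^{-Z_s(y)}]\le\rho_s(y)$. Therefore, by Fubini's theorem,
\begin{equation}\label{rho}
	X_s^\ac\{\rho_s=0\}=0\qquad\text{$\PP_{\nu_0}$-a.s.}
\end{equation}

The key step is to show that killing at rate $f$ leaves a definite amount
of mass wherever $\rho_s$ is positive, uniformly in $a$.

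\begin{lemma}\label{lem:survive}
	Let $a$ be admissible, $\epsilon>0$, and $s\in(0\,,1)$. Then the
	measure $W_s(\phi):=\E_{\nu_0}[e^{-F_{0,s}}\phi(\xi_s)]$ is
	absolutely continuous, and
	\begin{equation}
		\frac{dW_s}{dm}\ge\frac{\rho_s}{K}-2\epsilon K^2
		\qquad\text{$m$-a.e.}
	\end{equation}
\end{lemma}

\begin{proof}
	Clearly $W_s\le\nu_0P_s\le Km$. Fix a cell $A$, and define for
	$0\le r\le s$,
	\begin{equation}
		u_r:=V_{s-r}\phi_A,\qquad
		Y_r:=\phi_A(\xi_s)\exp\left(-\int_r^sh(u_v(\xi_v))\,dv\right).
	\end{equation}
	Then $Y_0\le Y_r\le\phi_A(\xi_s)$. By \eqref{FK} and the Markov
	property, the conditional expectation of $Y_r$, given the path up to
	time $r$, is $e^{b(s-r)}u_r(\xi_r)$. Because $e^{-x}\ge1-x$,
	\begin{equation}\label{W}\begin{split}
		W_s(\phi_A)\ge\E_{\nu_0}\left[Y_0e^{-F_{0,s}}\right]
		&\ge\E_{\nu_0}[Y_0]
			-\int_0^s\E_{\nu_0}\left[Y_rf_r(\xi_r)\right]dr\\
		&\ge\frac{\nu_0(V_s\phi_A)}{K}
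			-\epsilon K\int_0^s\nu_0P_r\left(u_rh(a_r)\right)dr.
	\end{split}\end{equation}
	By \eqref{young}, $u_rh(a_r)\le\psi(a_r)+\psi(u_r)$. Since $a$ is
	admissible, $\int_0^s\nu_0P_r(\psi(a_r))\,dr\le K$. And
	\eqref{loglap} implies that
	\begin{equation}
		\int_0^s\nu_0P_r(\psi(u_r))\,dr\le e^{|b|}\nu_0P_s(\phi_A)\le K.
	\end{equation}
	Thus the last integral in \eqref{W} is at most $2K$. Take
	$A:=A_n(y)$, let $n\to\infty$, and apply \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:sing}]
	Fix $\delta\in(0\,,1)$, and define
	\begin{equation}
		G:=\{(s\,,x)\in(0\,,1)\times S:\ \rho_s(x)\ge\delta\},\qquad
		\epsilon:=\frac{\delta}{4K^3},\qquad C:=\frac{8K^4}{\delta^2}.
	\end{equation}
	Let $t\in(0\,,2)$, let $A$ be a cell, and let $a$ be admissible. We
	multiply the first integral in \eqref{path} by $\phi_A(\xi_t)$, take
	expectations, and apply the Markov property at time $s$. This yields
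	\begin{equation}
		\int_0^tW_s\left(f_s\,P_{t-s}\phi_A\right)ds\le\nu_0P_t(\phi_A).
	\end{equation}
	By Lemma \ref{lem:survive}, $dW_s/dm\ge\delta/(2K)$ a.e.\ on
	$\{\rho_s\ge\delta\}$. Therefore, the function
	$q(s\,,x):=\1_G(s\,,x)\1_{\{s<t\}}P_{t-s}\phi_A(x)$, which does not
	depend on $a$, satisfies
	\begin{equation}
		\iint h(a)q\le C\,\nu_0P_t(\phi_A).
	\end{equation}
	The right-hand side is at most $CK$. Hence Lemma \ref{lem:dual} gives
	$\iint\psi(q)\le C^2K\,\nu_0P_t(\phi_A)$. Multiply by $m(A)$ and sum
	over $A\in\sA_n$ to find that
	\begin{equation}
		\int_G\1_{\{s<t\}}\Phi_n\left(P_{t-s}(x\,,\cdot)\right)ds\,m(dx)
		\le C^2K.
	\end{equation}
	There are only countably many cells, and $mP_{t-s}\ll m$. So
	$P_{t-s}(x\,,\cdot)$ charges no null cell, for $m$-almost all $x$. By
	\eqref{fatou} and Fatou's lemma, we may replace $\Phi_n$ by $\Phi$ in
	the preceding display. Now we integrate over $t\in(0\,,2)$ and obtain
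	\begin{equation}
		\int_GI(x)\,ds\,m(dx)\le2C^2K.
	\end{equation}
	Thus $x\in D$ for almost all $(s\,,x)\in G$. Let $\delta\downarrow0$
	along a sequence to deduce that $m(\{\rho_s>0\}\setminus D)=0$ for
	almost all $s$. The proposition follows from this and \eqref{rho}.
\end{proof}

\subsection{The convergent case}
The test \eqref{test} concerns mass that leaves a point, whereas the
density of $X_t$ concerns mass that arrives there. The next lemma passes
from the one to the other. No dual process is needed.

\begin{lemma}\label{lem:reverse}
	There are Borel sets $D_k\uparrow D$ such that, for every $k\ge1$,
	\begin{equation}\label{reverse}
		\int_Sm(dx)\int_0^1\Phi\left(\1_{D_k}P_s(x\,,\cdot)\right)ds
		<\infty.
	\end{equation}
\end{lemma}

\begin{proof}
	Put $\chi:=\int_0^2P_r\eta\,dr$ and $\chi_0:=\int_1^2P_r\eta\,dr$.
	Then $\chi\le2$, $m(P_1\chi)<\infty$, and $P_r\chi\ge\chi_0>0$ for
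	all $r\in[0\,,1]$. Define
	\begin{equation}
		D_k:=\{I\le k\}\cap\{\chi_0\ge1/k\},\qquad
		\epsilon:=\frac1{4k(k+1)},\qquad C:=\frac{2k}{\epsilon}.
	\end{equation}
	Let $a$ be admissible. We multiply the second integral in
	\eqref{path}, with $t=1$, by $\chi(\xi_1)$. The Markov property shows
	that for all $x\in S$,
	\begin{equation}\label{back}
		\int_0^1P_s(f_sw_s)(x)\,ds\le P_1\chi(x),
	\end{equation}
	where
	\begin{equation}
		w_s(y):=\E_y\left[\chi(\xi_{1-s})
		\exp\left(-\int_0^{1-s}f_{s+r}(\xi_r)\,dr\right)\right].
	\end{equation}
	By \eqref{young},
	$P_r(h(a_{s+r}))(y)\le m(\psi(a_{s+r}))+\Phi(P_r(y\,,\cdot))$. Hence,
	for all $y\in D_k$,
	\begin{equation}
		w_s(y)\ge\chi_0(y)-2\epsilon\left(1+I(y)\right)\ge\frac1{2k}.
	\end{equation}
	We insert this in \eqref{back} and obtain
	\begin{equation}\label{back2}
		\int_0^1ds\int_{D_k}h(a_s(y))\,P_s(x\,,dy)\le C\,P_1\chi(x).
	\end{equation}
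	Every positive multiple of the indicator of a $(ds\times m)$-null
	Borel set is admissible. Therefore, \eqref{unb} and \eqref{back2}
	imply that the measure $\1_{D_k}(y)P_s(x\,,dy)\,ds$ has a density $q$
	with respect to $ds\times m$. For almost all $s$, $q(s\,,\cdot)$ is
	then a density for $\1_{D_k}P_s(x\,,\cdot)$. Lemma \ref{lem:dual}
	shows that the inner integral in \eqref{reverse} is at most
	$2C^2P_1\chi(x)$, and this is $m$-integrable.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ac}]
	Fix $k\ge1$, $B\in\sA_0$, and $\lambda\in(0\,,1/K)$. For a cell
	$A\subset B$ let $\phi:=\lambda\1_{D_k}\phi_A$. By \eqref{loglap},
	$V_s\phi\le KP_s\phi$ for $s\le1$, and $\nu_0(V_t\phi)\le K\lambda$.
	Since $1-e^{-z}\ge ze^{-z}$, \eqref{laplace} and \eqref{loglap} give
	\begin{equation}\begin{split}
		e^{K\lambda}\,\EE_{\nu_0}\left[1-e^{-X_t(\phi)}\right]
		&\ge\nu_0(V_t\phi)\\
		&\ge\EE_{\nu_0}X_t(\phi)-K\int_0^1m\left(\psi(KP_s\phi)\right)ds.
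	\end{split}\end{equation}
	Multiply by $m(A)/\lambda$ and sum over the cells $A\in\sA_n$ in $B$.
	Because $\Phi_n\le\Phi$, and because $\nu_0P_t$ charges no null cell,
	\begin{equation}\label{lower}\begin{split}
		&\frac{e^{K\lambda}}{\lambda}\,\EE_{\nu_0}\int_B\left(1-
			\exp\left\{-\lambda X_t(\1_{D_k}\phi_{A_n(y)})\right\}
			\right)m(dy)\\
		&\hskip2in\ge\EE_{\nu_0}X_t(B\cap D_k)-R(\lambda),
	\end{split}\end{equation}
	where
	\begin{equation}
		R(\lambda):=\frac K\lambda\int_Sm(dx)\int_0^1
		\Phi\left(K\lambda\1_{D_k}P_s(x\,,\cdot)\right)ds.
	\end{equation}
	Recall that $m(B)<\infty$. By \eqref{diff} and bounded convergence,
	the left-hand side of \eqref{lower} converges as $n\to\infty$, and
	its limit is at most $e^{K\lambda}\EE_{\nu_0}X_t^\ac(B\cap D_k)$.

	For every $q\ge0$, the quantity
	$\psi(K\lambda q)/\lambda=Kq\,h(K\lambda q)$ is at most $K\psi(q)$,
	and it tends to zero as $\lambda\downarrow0$. Lemma \ref{lem:reverse}
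	and dominated convergence show that $R(\lambda)\to0$. Consequently,
	$\EE_{\nu_0}X_t^\ac(B\cap D_k)\ge\EE_{\nu_0}X_t(B\cap D_k)$. Both
	sides are finite, so $X_t^\sg(B\cap D_k)=0$ a.s. Take the union over
	$B$ and $k$ to finish.
\end{proof}

It remains to pass to a prescribed time and a general initial measure.

\begin{proof}[Proof of Theorem \ref{th:main}]
	Define $\Delta(\mu):=\mu^\ac(S\setminus D)+\mu^\sg(D)$. We must prove
	that $\EE_\nu\Delta(X_t)=0$. The functional $\Delta$ is additive over
	countable sums of measures. Therefore, the cluster representation
	shows that for all $s>0$ and all finite measures $\nu'$,
	\begin{equation}\label{linear}
		\EE_{\nu'}\Delta(X_s)=\nu'(d_s),\qquad\text{where}\quad
		d_s(x):=\int\Delta(\mu)\,L_s(x\,,d\mu).
	\end{equation}
	By Propositions \ref{pr:sing} and \ref{pr:ac}, we can choose
	$s\in(0\,,t-r)$ such that $\nu_0(d_s)=0$; that is, $d_s=0$ $m$-a.e.
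	By \eqref{exc}, $\nu P_{t-s}\ll m$. The Markov property of $X$,
	\eqref{linear}, and \eqref{laplace} now yield
	\begin{equation}
		\EE_\nu\Delta(X_t)=\EE_\nu X_{t-s}(d_s)
		=e^{-b(t-s)}\nu P_{t-s}(d_s)=0.
	\end{equation}
	The last assertion of the theorem follows from \eqref{laplace}.
\end{proof}

\section{\bf Symmetric motions: Proof of Theorem \ref{th:LT}}\label{sec4}

If $c>0$, then $cu^2\le\psi(u)\le\text{const}\cdot(u+u^2)$. So $D$ does
not change if we replace $\psi(u)$ by $u^2$ in the definitions of $\Phi$,
$\Phi_n$, and $I$. We do so throughout this section, and write
$\|\cdot\|$ and $(\cdot\,,\cdot)$ for the norm and inner product of
$L^2(m)$. Note that $mP_t=m$, since $\xi$ is symmetric and conservative.

\begin{lemma}\label{lem:occ1}
	We have $\1_DO_t\ll m$ for all $t$, $\P_m$-a.e.
\end{lemma}

\begin{proof}
	We use the second-moment method of Berman (1969). According to
	Foondun, Khoshnevisan, and Nualart (2011, Theorem 7.2),
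	\begin{equation}
		\E_m\left[O_1(\phi)^2\right]\le4\int_0^1\|P_s\phi\|^2\,ds
		\qquad\text{for all $\phi\in L^2(m)$}.
	\end{equation}
	Let $B$ be a Borel set with $\int_BI\,dm<\infty$, and let $A$ be a
	cell. By symmetry, $P_s\1_{A\cap B}$ is the density of the measure
	$\int_{A\cap B}P_s(x\,,\cdot)\,m(dx)$. The inequalities of Minkowski
	and Cauchy--Schwarz give
	\begin{equation}
		\|P_s\1_{A\cap B}\|^2
		\le m(A)\int_{A\cap B}\Phi\left(P_s(x\,,\cdot)\right)m(dx).
	\end{equation}
	Hence $\E_m\Phi_n(\1_BO_1)\le4\int_BI\,dm$. The measure $O_1$ charges
	no null cell, $\P_m$-a.e. Thus \eqref{fatou} and Fatou's lemma show
	that $\1_BO_1\ll m$. Countably many such sets $B$ cover $D$, and
	stationarity extends the conclusion to all $t$.
\end{proof}

\begin{lemma}\label{lem:occ2}
	We have $O_t^\ac(S\setminus D)=0$ for all $t$, $\P_m$-a.e.
\end{lemma}

\begin{proof}
	Let $T$ be an independent exponential time of mean one. For every
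	cell $A$ define $w_A(x):=\E_x\exp\{-O_T(\phi_A)\}$ and
	$g_A:=\phi_Aw_A$. The identity behind \eqref{back} now reads
	\begin{equation}\label{resolvent}
		\int_0^\infty e^{-s}P_sg_A\,ds=1-w_A.
	\end{equation}
	We draw two conclusions. First, $m(g_A)=m(1-w_A)\ge\nu_0(1-w_A)$. Put
	$\rho(x):=\liminf_nm(g_{A_n(x)})$. The argument that led to
	\eqref{rho} shows that
	\begin{equation}\label{rho2}
		O_T^\ac\{\rho=0\}=0\qquad\text{$\P_{\nu_0}$-a.e.}
	\end{equation}
	Second, we take the inner product of \eqref{resolvent} with $g_A$.
	Since $(g_A\,,P_sg_A)=\|P_{s/2}g_A\|^2$ and $m(g_A)\le1$,
	\begin{equation}\label{energy}
		\int_0^1\|P_sg_A\|^2\,ds\le\frac{e^2}{2}\le4.
	\end{equation}

	Let $\mathscr{C}$ be the countable family of all admissible $a$ that
	are finite rational combinations of indicators of sets
	$J\times A'$, with $J$ a dyadic interval and $A'$ a cell. For
	$a\in\mathscr{C}$ put $G_a:=\int_0^1P_sa_s\,ds$. By symmetry,
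	\eqref{energy}, and the Cauchy--Schwarz inequality,
	$(g_A\,,G_a)\le2$. Also, for $m$-almost all $x$,
	\begin{equation}
		\left|(g_{A_n(x)}\,,G_a)-m(g_{A_n(x)})G_a(x)\right|
		\le\int_S\phi_{A_n(x)}\,|G_a-G_a(x)|\,dm\to0.
	\end{equation}
	[Apply \eqref{diff}, on each cell of $\sA_0$, to the measures
	$|G_a-v|\,m$ with $v$ rational.] It follows that
	\begin{equation}
		\rho(x)\,G_a(x)\le2\quad\text{for all $a\in\mathscr{C}$},
		\qquad\text{for $m$-almost all $x$}.
	\end{equation}

	Fix such an $x$ with $\rho(x)>0$. The number $G_a(x)$ is the integral
	of $a$ against $\sigma(ds\,dy):=P_s(x\,,dy)\,ds$. Partition
	$(0\,,1)\times S$ into the sets $Q=J\times A'$ with $|J|=2^{-n}$ and
	$A'\in\sA_n$, and let $|Q|:=|J|\,m(A')$. The preceding bound shows
	that $\sigma(Q)=0$ whenever $|Q|=0$, and that
	$\sum_{|Q|>0}\sigma(Q)^2/|Q|\le4/\rho(x)^2$. By \eqref{fatou},
	applied on the product space, $I(x)\le4/\rho(x)^2$. Therefore
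	$m(\{\rho>0\}\setminus D)=0$. The lemma follows from \eqref{rho2},
	because $T$ is unbounded and independent of $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LT}]
	Lemmas \ref{lem:occ1} and \ref{lem:occ2} show that $O_t^\ac=\1_DO_t$.
	Since $\E_mO_t=tm$, statement (3) is equivalent to
	$m(S\setminus D)=0$. By Theorem \ref{th:main} this implies (2), and
	(2) implies (1). If (1) holds, then Theorem \ref{th:main} gives
	$\nu P_t(S\setminus D)=0$. Because $\nu$ is equivalent to $m$, it
	follows that $m(S\setminus D)=mP_t(S\setminus D)=0$.
\end{proof}

\section{\bf L\'evy motions: Proofs of Theorems \ref{th:Levy}
	and \ref{th:dim}}\label{sec5}

In this section $\|\cdot\|_p$ denotes the norm of $L^p(\R^d)$.

\begin{proof}[Proof of Theorem \ref{th:Levy}]
	The set $D$ is either empty or all of $\R^d$. By translation
	invariance, the function $d_t$ of \eqref{linear} is constant. It
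	vanishes a.e.\ by Theorem \ref{th:main}, hence everywhere. Thus
	\eqref{linear} proves the first assertion for every $\nu$.

	Suppose $\psi(u)\asymp u^{1+\beta}$ as $u\to\infty$. Then
	$I(0)<\infty$ iff $\xi_s$ has a density $p_s$ for almost all $s$, and
	$\int_0^1\|p_s\|_{1+\beta}^{1+\beta}\,ds<\infty$. Put
	$M(s):=(2\pi)^{-d}\int_{\R^d}e^{-s\Re\Psi(z)}\,dz$. If $M(s)<\infty$,
	then $p_s$ exists and is bounded by $M(s)$, so that
	$\|p_s\|_{1+\beta}^{1+\beta}\le M(s)^\beta$. Conversely, the exponent
	conjugate to $1+\beta$ is $q:=(1+\beta)/\beta$, and the
	Hausdorff--Young inequality gives
	$M(qs)^\beta\le\|p_s\|_{1+\beta}^{1+\beta}$. Integrate both bounds
	over $s\in(0\,,1)$ to finish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dim}]
	Constants in this proof may depend on $d$, $\beta$, $t$, and
	$\bar\nu:=\nu(\R^d)$. Since $H_r$ is nonincreasing,
	\begin{equation}\label{HN}
		\int_0^tH_r(s)^\beta\,ds\asymp N(r)^\beta\qquad\text{and}\qquad
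		H_r(t)\le\text{const}\cdot N(r).
	\end{equation}
	For $r,M>0$ define $\phi:=\1_{B(0,r)}/M$ and
	$\theta:=\|V_t\phi\|_1/\|\phi\|_1$. We integrate \eqref{loglap} over
	$\R^d$ and find that for all $s>0$,
	\begin{equation}\label{mass}
		\|V_s\phi\|_1+\int_0^s\|V_v\phi\|_{1+\beta}^{1+\beta}\,dv
		=\|\phi\|_1.
	\end{equation}

	We begin by relating $\theta$ to the masses of balls. Let
	$Y(x):=X_t(B(x\,,r))/M$, and let $\Gamma(u):=(1-e^{-u})/u$, which
	decreases from $\Gamma(0):=1$. By Fubini's theorem,
	\begin{equation}\begin{split}
		\Theta&:=\frac1{\|\phi\|_1}\,\EE_\nu\int_{\R^d}
			\left(1-e^{-Y(x)}\right)dx\\
		&=\EE_\nu\int_{\R^d}\frac{X_t(dy)}{m(B(y\,,r))}
			\int_{B(y,r)}\Gamma(Y(x))\,dx.
	\end{split}\end{equation}
	The first expression, \eqref{laplace}, and the bounds
	$z-z^2\le1-e^{-z}\le z$ together show that
	$\bar\nu\theta-\bar\nu^2\|P_t\phi\|_\infty\le\Theta\le\bar\nu\theta$.
	In the second expression $B(x\,,r)\subset B(y\,,2r)$ always, and
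	$B(x\,,r)\supset B(y\,,r/2)$ when $|x-y|\le r/2$. Because
	$\EE_\nu X_t(\R^d)=\bar\nu$, it follows that
	\begin{align}
		\EE_\nu X_t\{y:X_t(B(y\,,2r))\le M\}
			&\le\text{const}\cdot\theta,\label{light}\\
		\EE_\nu X_t\{y:X_t(B(y\,,r/2))\ge M\}
			&\le\text{const}\cdot\left(1-\theta+\|P_t\phi\|_\infty\right).
			\label{heavy}
	\end{align}

	Next we prove the lower bound in \eqref{locdim}. The concentration
	inequality of Esseen (1968) states that
	$\sup_x\P_0\{\xi_s\in B(x\,,r)\}\le\text{const}\cdot H_r(s)$. Thus
	$\|P_s\phi\|_\infty\le\text{const}\cdot H_r(s)/M$. By \eqref{mass},
	$1-\theta\le\int_0^t\|P_s\phi\|_\infty^\beta\,ds$. In view of
	\eqref{HN}, the right-hand side of \eqref{heavy} is at most
	$\text{const}\cdot(N(r)/M)^\beta$ whenever $M\ge N(r)$. Fix
	$\epsilon>0$, and choose $r:=2^{-n}$ and $M:=r^{\kappa-2\epsilon}$.
	Since $N(r)\le r^{\kappa-\epsilon}$ for small $r$, these bounds are
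	summable in $n$. By the Borel--Cantelli lemma, the $\liminf$ in
	\eqref{locdim} is a.s.\ at least $\kappa-2\epsilon$ for $X_t$-almost
	all $y$.

	For the upper bound, fix $\delta\in(0\,,1)$. We claim that there is a
	constant $C_\delta$, independent of $r$ and $M$, such that
	\begin{equation}\label{claim}
		\theta\ge\delta\quad\Longrightarrow\quad
		N(4r/\delta)\le C_\delta M.
	\end{equation}
	Suppose $\theta\ge\delta$, and put $g:=\phi/\|\phi\|_1$ and
	$v_s:=V_s\phi/\|\phi\|_1$. Then $v_s\le P_sg$, and \eqref{mass} gives
	$\|P_sg-v_s\|_1\le1-\delta$ for $s\le t$. The Fourier transform of
	$P_sg$ has modulus $|\hat g(z)|e^{-s\Re\Psi(z)}$, and
	$|\hat g(z)|\ge1-r|z|$. Therefore
	$|\hat v_s|\ge(1-\delta/4)^2-(1-\delta)\ge\delta/2$ on the set
	\begin{equation}
		\Lambda_s:=\left\{z\in\R^d:\ r|z|\le\delta/4,\
		s\,\Re\Psi(z)\le\delta/4\right\}.
	\end{equation}
	The Hausdorff--Young inequality and \eqref{mass} yield
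	\begin{equation}\label{HY}
		\int_0^tm(\Lambda_s)^\beta\,ds
		\le C_\delta'\int_0^t\|v_s\|_{1+\beta}^{1+\beta}\,ds
		\le C_\delta'\|\phi\|_1^{-\beta}
		=C_\delta''\left(\frac M{r^d}\right)^\beta.
	\end{equation}
	We split the integral that defines $H_{4r/\delta}(s)$ according to
	the size of $s\,\Re\Psi$, and obtain
	\begin{equation}
		H_{4r/\delta}(s)^\beta\le\left(\frac{4r}\delta\right)^{d\beta}
		\sum_{j=1}^\infty e^{-(j-1)\beta\delta/4}\,m(\Lambda_{s/j})^\beta.
	\end{equation}
	Also $\int_0^tm(\Lambda_{s/j})^\beta\,ds\le
	j\int_0^tm(\Lambda_s)^\beta\,ds$. Thus \eqref{claim} follows from
	\eqref{HY} and \eqref{HN}.

	Finally, choose $\ell_n\downarrow0$ with
	$N(\ell_n)\ge\ell_n^{\kappa+\epsilon}$, and take
	$r:=\delta\ell_n/4$ and $M:=\ell_n^{\kappa+2\epsilon}$. By
	\eqref{claim}, $\theta<\delta$ for all large $n$. A point $y$ at
	which the $\liminf$ in \eqref{locdim} exceeds $\kappa+2\epsilon$
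	belongs to the set in \eqref{light} for all large $n$. By Fatou's
	lemma, the expected $X_t$-measure of such points is at most
	$\text{const}\cdot\delta$, where the constant does not depend on
	$\delta$. Let $\delta\downarrow0$, and then $\epsilon\downarrow0$, to
	complete the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Berman} Berman, S. M. (1969). Local times and sample function
properties of stationary Gaussian processes.
\emph{Trans. Amer. Math. Soc.} \textbf{137}, 277--299.

\bibitem{BF} Brezis, H. and Friedman, A. (1983). Nonlinear parabolic
equations involving measures as initial conditions.
\emph{J. Math. Pures Appl.} \textbf{62}, 73--97.

\bibitem{CVW} Chen, H., V\'eron, L., and Wang, Y. (2016). Fractional heat
equations with subcritical absorption having a measure as initial data.
\emph{Nonlinear Anal.} \textbf{137}, 306--337.

\bibitem{D75} Dawson, D. A. (1975). Stochastic evolution equations and
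related measure processes. \emph{J. Multivariate Anal.} \textbf{5}, 1--52.

\bibitem{D93} Dawson, D. A. (1993). Measure-valued Markov processes. In
\emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XXI}, Lecture
Notes in Math. \textbf{1541}, Springer, 1--260.

\bibitem{DF} Dawson, D. A. and Fleischmann, K. (1995). Super-Brownian
motions in higher dimensions with absolutely continuous measure states.
\emph{J. Theoret. Probab.} \textbf{8}, 179--206.

\bibitem{DH} Dawson, D. A. and Hochberg, K. J. (1979). The carrying
dimension of a stochastic measure diffusion.
\emph{Ann. Probab.} \textbf{7}, 693--703.

\bibitem{Esseen} Esseen, C.-G. (1968). On the concentration function of a
sum of independent random variables.
\emph{Z. Wahrsch. Verw. Gebiete} \textbf{9}, 290--308.

\bibitem{Falconer} Falconer, K. (1997). \emph{Techniques in Fractal
Geometry}. Wiley.

\bibitem{Fl} Fleischmann, K. (1988). Critical behavior of some
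measure-valued processes. \emph{Math. Nachr.} \textbf{135}, 131--147.

\bibitem{FKN} Foondun, M., Khoshnevisan, D., and Nualart, E. (2011). A
local-time correspondence for stochastic partial differential equations.
\emph{Trans. Amer. Math. Soc.} \textbf{363}, 2481--2515. Theorem numbers
refer to the arXiv version of November 2007.

\bibitem{Hawkes} Hawkes, J. (1986). Local times as stationary processes.
In \emph{From Local Times to Global Geometry, Control and Physics},
Pitman Res. Notes Math. \textbf{150}, 111--120.

\bibitem{HP} Hutchcroft, T. and Peres, Y. (2015). Collisions of random
walks in reversible random graphs.
\emph{Electron. Commun. Probab.} \textbf{20}; arXiv:1505.02484.

\bibitem{Kal} Kallenberg, O. (1977). Stability of critical cluster
fields. \emph{Math. Nachr.} \textbf{77}, 7--43.

\bibitem{Kh} Khas'minskii, R. Z. (1959). On positive solutions of the
equation $\mathfrak{A}u+Vu=0$.
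\emph{Theory Probab. Appl.} \textbf{4}, 309--318.

\bibitem{Kl} Klenke, A. (2000). Absolute continuity of catalytic
measure-valued branching processes.
\emph{Stochastic Process. Appl.} \textbf{89}, 227--237.

\bibitem{KS} Konno, N. and Shiga, T. (1988). Stochastic partial
differential equations for some measure-valued diffusions.
\emph{Probab. Theory Related Fields} \textbf{79}, 201--225.

\bibitem{Li} Li, Z. (2011). \emph{Measure-Valued Branching Markov
Processes}. Springer.

\bibitem{MM} Mamin, R. and Mytnik, L. (2020). Absolute continuity of the
super-Brownian motion with infinite mean. arXiv:2012.09040.

\bibitem{Perkins} Perkins, E. (2002). Dawson--Watanabe superprocesses and
measure-valued diffusions. In \emph{Lectures on Probability Theory and
Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. \textbf{1781},
Springer, 125--324.

\bibitem{Reimers} Reimers, M. (1989). One dimensional stochastic partial
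differential equations and the branching measure diffusion.
\emph{Probab. Theory Related Fields} \textbf{81}, 319--340.

\bibitem{Ren} Ren, Y.-X. (2001). Super-Brownian motions with absolutely
continuous measure states. \emph{J. Math. Anal. Appl.} \textbf{256}.

\bibitem{RC} Roelly-Coppoletta, S. (1986). A criterion of convergence of
measure-valued processes: application to measure branching processes.
\emph{Stochastics} \textbf{17}, 43--65.

\bibitem{W} Watanabe, S. (1968). A limit theorem of branching processes
and continuous state branching processes.
\emph{J. Math. Kyoto Univ.} \textbf{8}, 141--167.

\end{thebibliography}
\end{document}
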